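\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\og}{\mathfrak o}
\newcommand{\pg}{\mathfrak p}
\newcommand{\Fp}{\mathbf F_p}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\TT}{\mathcal T}
\newcommand{\EE}{\mathcal E}
\newcommand{\head}[1]{\bigbreak\noindent{\bf #1}. --- }
\newcommand{\stat}[2]{\medbreak\noindent{\sc #1}. --- {\it #2}\par\smallskip}
\newcommand{\rem}[1]{\medbreak{\it #1}. --- }

\begin{document}

\begin{center}
{\large\bf Serre's mass formula as a comparison of lengths}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}. The map which sends a uniformiser of a totally ramified extension to its minimal polynomial multiplies small distances by a constant, the absolute value of the different. For the distances in question, Haar measure behaves like a length on both sides, so it is multiplied by the same constant. This proves Serre's mass formula in one page, in every degree and every characteristic, with no Jacobian, no Galois theory, and neither Hensel's lemma nor Krasner's. In degree $p$ we also recover Dalawat's refinements by characters.

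\head{1. Introduction}
Let $F$ be a local field, $\og$ its ring of integers, $\pg$ the maximal ideal, $v$ the normalised valuation, and $k=\og/\pg$ the residue field, finite with $q$ elements and of characteristic $p$. The characteristic of $F$ may be $0$ or $p$. Fix a separable closure of $F$, and let $\TT_n$ be the set of its subfields which are totally ramified of degree $n$ over $F$. For $E\in\TT_n$ with discriminant $\delta_{E|F}$, write
\[
d(E)=v(\delta_{E|F}),\qquad c(E)=d(E)-(n-1).
\]
Serre \cite{Se2} discovered that
\[
\sum_{E\in\TT_n}q^{-c(E)}=n .
\]
The case $n=p$ is the main theorem of Dalawat \cite[th.~39]{Da1}. His proof passes through solvable permutation groups, Kummer and Artin--Schreier theory, and the structure of a filtered Galois module. We give a short proof for all $n$.

Two earlier proofs are close to ours. Serre's first proof, the shortest known to us, compares the measure of the set of uniformisers of $E$ with that of the set of their minimal polynomials. It treats $x\mapsto f_x$, where $f_x$ is the minimal polynomial of $x$, as an analytic map in $n$ variables over $F$. It computes the Jacobian determinant after extending scalars to a splitting field, and then applies the change-of-variables theorem for such maps. (For a recent account of this Jacobian, see \cite{AP}.)

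Krasner \cite{Kr1,Kr2} uses instead an ultrametric distance between Eisenstein polynomials; see also \cite{PR} and \cite[\S\S3--5]{Si}. He expresses it as a product over the conjugate roots. From this product and his lemma he shows that $x\mapsto f_x$ maps small discs \emph{onto} discs. He then counts discs for each discriminant, and the mass formula follows by summation.

Other proofs use Weyl's integration formula in a division algebra \cite{Se2} or the wild McKay correspondence \cite{Ya}. Caruso \cite{Ca} obtains related densities of roots from a $p$-adic Kac--Rice formula.

We keep Serre's double count and Krasner's distance. Our observation is that, once they are combined, the main step of each proof becomes unnecessary. For Krasner's distance, a ball of polynomials has Haar measure equal to its radius, exactly like a ball in $E$. Measure is therefore determined by distance, and a map which multiplies distances by $q^{-d}$ multiplies measures by $q^{-d}$. No determinant has to be computed, and we never need to know what the image is. That $x\mapsto f_x$ is locally such a map, with $d=d(E)$, is read off from
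\[
(f_x-f_y)(y)=f_x(y)=f_x'(x)\,(y-x)+O\big((y-x)^2\big),
\]
an identity in one variable inside the field $E$ itself. Since a separable polynomial of degree $n$ has $n$ roots, the formula follows.

\head{2. Contents}
In \S3 we recall two textbook facts and describe the measures. The mass formula (th.~5) is proved in \S4. The last part, \S5, plays no role in that proof. It shows that the refined formulae of \cite[\S9]{Da1} and \cite{Da2} can be had by the same route. The Galois module of \cite[\S6]{Da1} is neither used nor redetermined here.

\head{3. Polynomials and their measure}
The formula is trivial for $n=1$, so let $n\ge2$. For $E\in\TT_n$, denote by $\og_E$, $\pg_E$, $v_E$ its ring of integers, maximal ideal and normalised valuation, and by $\Pi_E$ its set of uniformisers. The arithmetic we need is the following.

(a) An Eisenstein polynomial is irreducible, and each of its roots $x$ is a uniformiser of the totally ramified extension $F(x)$. Conversely, for $E\in\TT_n$ and $x\in\Pi_E$, the minimal polynomial $f_x$ is Eisenstein of degree $n$ \cite[I, \S6]{Se1}.

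(b) For $x\in\Pi_E$ we have $v_E(f_x'(x))=d(E)$ \cite[III, \S\S3, 6]{Se1}. In particular $d(E)\ge1$, because $f_x'(x)\equiv nx^{n-1}\pmod{\pg\og_E}$.

Let $A\cong\og^n$ be the compact additive group of polynomials $h=a_0+a_1T+\dots+a_{n-1}T^{n-1}$ over $\og$. Put
\[
w(h)=\min_i\,\big(nv(a_i)+i\big),\qquad A_m=\{h\in A: w(h)\ge m\}\quad(m\ge0).
\]
Krasner's distance between $h$ and $h'$ is, suitably normalised, $q^{-w(h-h')}$.

\stat{Lemma 1}{The subgroup $A_m$ has index $q^m$ in $A$. For every $E\in\TT_n$, $y\in\Pi_E$ and $h\in A$, we have $v_E(h(y))=w(h)$.}

If $m=ns+i$ with $0\le i<n$, then $h\mapsto a_i$ identifies $A_m/A_{m+1}$ with $\pg^s/\pg^{s+1}$, which has $q$ elements. The non-zero terms $a_iy^i$ of $h(y)$ have valuations $nv(a_i)+i$. These are distinct modulo $n$, so the least of them is the valuation of the sum.

Now let $(H,H_m)$ stand for either $(A,A_m)$ or $(\og_E,\pg_E^m)$. In both cases the $H_m$ are open subgroups of index $q^m$ and form a basis of neighbourhoods of $0$. Let $\mu$ be the Haar measure with $\mu(H)=1$. For $X\subset H$, let $N_m(X)$ be the number of classes modulo $H_m$ which meet $X$.

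\stat{Lemma 2}{If $X\subset H$ is closed, then $\mu(X)=\lim_{m\to\infty}q^{-m}N_m(X)$.}

The sets $X+H_m$ have measure $q^{-m}N_m(X)$ and decrease to $X$.

The polynomial $T^n+h$ is Eisenstein exactly when $w(h)=n$, just as $x$ is a uniformiser exactly when $v_E(x)=1$. Let $\EE$ be the set of $h\in A$ for which $T^n+h$ is Eisenstein and separable. An irreducible polynomial which is inseparable has zero derivative, and so has $a_1=0$. This condition defines a closed subgroup of infinite index in $A$, hence a set of measure $0$. Therefore
\begin{equation}\label{vol}
\mu(\Pi_E)=q^{-1}(1-q^{-1}),\qquad \mu(\EE)=q^{-n}(1-q^{-1}).
\end{equation}

\head{4. The mass formula in every degree}
Fix $E\in\TT_n$, put $d=d(E)$, and define $\varphi:\Pi_E\to\EE$ by $\varphi(x)=f_x-T^n$. As $d\ge1$, the set $\Pi_E$ is a finite disjoint union of classes modulo $\pg_E^{d+1}$. We call these classes the \emph{discs} of $E$.

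\stat{Lemma 3}{If $x$ and $y$ lie in the same disc of $E$, then
\[
w\big(\varphi(x)-\varphi(y)\big)=d+v_E(x-y).
\]}

Since $f_y(y)=0$, lemma~1 shows that the left side is $v_E(f_x(y))$. Since $f_x(x)=0$, expansion in powers of $y-x$ gives
\[
f_x(y)=(y-x)\big(f_x'(x)+(y-x)z\big)\qquad\text{with }z\in\og_E .
\]
The second factor has valuation $d$, by (b) and because $v_E(y-x)>d$.

\stat{Proposition 4}{On each disc $D$ of $E$, the map $\varphi$ is injective, its image is compact, and $\mu(\varphi(D))=q^{-d}\mu(D)$.}

By lemma~3, for $x,y\in D$ and $m\ge0$ we have
\[
x\equiv y\pmod{\pg_E^m}\iff\varphi(x)\equiv\varphi(y)\pmod{A_{m+d}}.
\]
So $\varphi$ is injective and continuous on the compact set $D$, and $N_{m+d}(\varphi(D))=N_m(D)$. Multiply by $q^{-m-d}$ and apply lemma~2.

\rem{Proof of the mass formula}
Let $E$ vary in $\TT_n$, and $D$ among the discs of $E$. For $h\in\EE$, the polynomial $T^n+h$ has $n$ distinct roots. By (a), each root $x$ is a uniformiser of exactly one $E\in\TT_n$, namely $F(x)$, and so lies in exactly one disc. Distinct roots lie in distinct discs, since $\varphi$ is injective on each disc. Hence \emph{every $h\in\EE$ belongs to $\varphi(D)$ for exactly $n$ pairs $(E,D)$}.

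The sets $\varphi(D)$ have positive measure, and the measures of any finite number of them add up to at most $n$. So there are only countably many pairs, and we may integrate the sum of the indicator functions term by term. With prop.~4, this gives
\[
n\,\mu(\EE)=\sum_{(E,D)}\mu(\varphi(D))=\sum_{E\in\TT_n}q^{-d(E)}\mu(\Pi_E).
\]
By \eqref{vol}, $\mu(\Pi_E)=q^{n-1}\mu(\EE)$. Dividing by $\mu(\EE)$, we arrive at the result.

\stat{Theorem 5 {\rm(Serre)}}{For every local field $F$ with residue field of $q$ elements, and every $n\ge1$,
\[
\sum_{E\in\TT_n}q^{-c(E)}=n .
\]
In particular, the sum of $q^{-c(E)}$ over the ramified separable extensions of degree $p$, inside a fixed separable closure of $F$, is $p$.}

For the last sentence, note that a ramified extension of prime degree is totally ramified. When $n=p$, all the coefficients of $f_x'$ lie in $\pg$, so we also have $d(E)>p-1$.

\rem{Remark 6}
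For a fixed discriminant, the measure can be replaced by the pigeonhole principle. By lemma~3, $\varphi(D)$ lies in a single class $B$ modulo $A_{2d+1}$. For each $r\ge0$, it meets $q^r$ of the classes modulo $A_{2d+1+r}$ inside $B$, that is, all of them. Being compact, it equals $B$. Thus Krasner's assertion that discs go onto discs is here a consequence and not an ingredient. Each $E$ has $(q-1)q^{d-1}$ discs. So if the polynomials with discriminant of valuation $d$ make up $M$ classes of $\EE$ modulo $A_{2d+1}$, then exactly $nM/((q-1)q^{d-1})$ fields $E\in\TT_n$ have $d(E)=d$.

\head{5. Refinements in prime degree}
Choose an Eisenstein polynomial $f=T^n+h$ at random, for the probability $\mu/\mu(\EE)$ on $\EE$.

\stat{Corollary 7}{If $\Sigma\subset\TT_n$ is stable under $F$-conjugation, then $\sum_{E\in\Sigma}q^{-c(E)}$ is $n$ times the probability that the roots of $f$ generate fields in $\Sigma$.}

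The sets $\varphi(D)$ with $E\in\Sigma$ cover this event exactly $n$ times, and the same computation applies.

From now on $n=p$ and $e=v(p)$, so $e=+\infty$ in characteristic $p$. Write $f=\sum_{j=0}^pa_jT^j$ with $a_p=1$, let $x$ be a root, and put $E=F(x)$. Fix a uniformiser $\pi$ of $F$ and a set of representatives of $k$ containing $0$. For $1\le j<p$, expand $a_j=\sum_{i\ge0}a_{j,i}\pi^{i+1}$, and give the digit $a_{j,i}$ the \emph{rank} $pi+j$. These digits are uniformly distributed, and independent of each other and of $a_0$.

The non-zero terms $ja_jx^{j-1}$ of $f'(x)$ have distinct valuations. By (b), $c(E)$ is therefore the least rank of a non-zero digit, or $pe$ if that is smaller. There are $(p-1)i+j-1$ digits of rank less than $pi+j$. So the events $c(E)=pi+j$ (for $0\le i<e$, $1\le j<p$) and $c(E)=pe$ (for $e<+\infty$) have probabilities
\[
(q-1)q^{-(p-1)i-j}\qquad\text{and}\qquad q^{-(p-1)e}.
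\]
Cor.~7 turns these into Krasner's numbers.

\stat{Proposition 8}{For $0\le i<e$ and $1\le j<p$, exactly $p(q-1)q^i$ fields $E\in\TT_p$ have $c(E)=pi+j$. If $e<+\infty$, exactly $pq^e$ have $c(E)=pe$. No other value of $c$ occurs.}

To sort these fields by their Galois closures, let $K$ be obtained by adjoining to $F$ the $(p-1)$-th roots of all its elements. The group $G=\Gal(K|F)$ has order $(p-1)^2$. Identify the $(p-1)$-th roots of unity in $F$ with $\Fp^\times$ by reduction. By Kummer theory, $F^\times/F^{\times p-1}$ is then the group of characters $G\to\Fp^\times$. Let $j\in[1,p]$ be the index of the term of least valuation in $f'(x)$, so that $j\equiv c(E)\pmod p$, and put
\[
\theta=-ja_j(-a_0)^{j-1}\in F^\times/F^{\times p-1}.
\]
The next lemma is classical in substance (see \cite{Am,GP}). We include a proof.

\stat{Lemma 9}{The extension $EK|F$ is Galois, and $G$ acts on the group $P=\Gal(EK|K)$, of order $p$, through $\theta$. The Galois closure of $E|F$ is $E(\sqrt[p-1]{\theta})$. In particular, $\theta=\theta(E)$ depends only on the conjugacy class of $E$, and $E|F$ is cyclic if and only if $\theta=1$.}

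As $[K:F]$ is prime to $p$, we have $\Gal(EK|E)=G$, and $EK|K$ is totally ramified of degree $p$. Up to factors in $1+\pg_E$, which are $(p-1)$-th powers, $f'(x)$ equals $ja_jx^{j-1}$ and $x\cdot x^{p-1}$ equals $-a_0$. So $-f'(x)\in\theta E^{\times p-1}$. Hence there is $\rho\in EK$ with $\rho^{p-1}=-f'(x)$, and $\tau(\rho)=\theta(\tau)\rho$ for $\tau\in G$. Extend $v_E$ to $EK$ and put $d=d(E)$. Then $\lambda=v_E(\rho)=d/(p-1)$ is greater than $1$.

Write $f(x+T)=\sum_{r=1}^pb_rT^r$, so that $b_rx^r=\sum_s\binom sr a_sx^s$. For $1<r<p$, the integer $\binom sr=\frac sr\binom{s-1}{r-1}$ is a multiple of $s$ in $\og$. Thus $v_E(b_rx^r)\ge\min_s v_E(sa_sx^s)=d+1$, and
\[
v_E(b_r\rho^{r-p})\ge d+1-r+(r-p)\lambda=(r-1)(\lambda-1)>0 .
\]
So $\rho^{-p}f(x+\rho T)$ reduces to $T^p-T$. By Hensel's lemma, the roots of $f$ are $x_a=x+\rho t_a$ for $a\in\Fp$, where $t_a\in EK$ reduces to $a$. This shows that $EK|F$ is Galois.

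An element $\tau\in\Gal(EK|E)$ fixes $x$ and multiplies $\rho$ by $\theta(\tau)$, so $\tau(x_a)=x_{\theta(\tau)a}$. The field generated by all the $x_a$ is therefore the fixed field of $\ker\theta$ in $EK$, which is $E(\sqrt[p-1]{\theta})$.

The group $P$ acts trivially on the residue field of $EK$. So $\sigma\mapsto\sigma(\rho)/\rho$ reduces to a homomorphism from $P$ to a group of order prime to $p$, and this must be trivial. It follows that the reduction of $(\sigma(x)-x)/\rho$ is additive in $\sigma$, and defines an isomorphism $P\to\Fp$. Finally, $\tau\sigma\tau^{-1}(x)-x=\tau(\sigma(x)-x)$, so conjugation by $\tau$ becomes multiplication by $\theta(\tau)$.

\stat{Proposition 10}{Let $c=pi+j$ with $0\le i<e$ and $1\le j<p$, and let $\xi\in F^\times/F^{\times p-1}$. The number of $E\in\TT_p$ with $c(E)=c$ and $\theta(E)=\xi$ is
\[
\frac{p(q-1)q^i}{p-1}\qquad\text{if }v(\xi)\equiv c\pmod{p-1},
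\]
and $0$ otherwise. Every $E$ with $c(E)=pe$ has $\theta(E)=-p$.}

When $c(E)=pi+j$, we have $v(a_j)=i+1$, so $v(\theta)\equiv i+j\equiv c\pmod{p-1}$. Given this event and the value of $a_0$, the digit $a_{j,i}$ is uniformly distributed in $k^\times$. Hence $\theta$ is uniformly distributed among the $p-1$ classes of that valuation, and we conclude by cor.~7 and prop.~8. When $c(E)=pe$, the term of least valuation has index $p$, and $\theta=-p(-a_0)^{p-1}$ is the class of $-p$.

\rem{Remark 11}
The character attached to $E$ in \cite{Da1} is $\chi=\omega\,\theta(E)^{-1}$, where $\omega$ is the class of $-p$ in characteristic $0$ and is trivial in characteristic $p$. Multiplying the numbers in props.~8 and~10 by $q^{-c}$ and summing over $c$ gives the contribution of each $\chi$, as in \cite[Remark~41]{Da1} and \cite[prop.~1]{Da2}. For $F=\mathbf Q_3$, the classes $\theta=-3,\,3,\,-1,\,1$ contribute $\frac43,\,1,\,\frac13,\,\frac13$, in agreement with \cite[Example~49]{Da1}.

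\head{6. Acknowledgements}
The plan of measuring Eisenstein polynomials through their roots is Serre's, and so, in substance, is cor.~7. The distance $w$, its evaluation at a root, and the appearance of the different as a ratio of radii go back to Krasner. That a similarity rescales one-dimensional Hausdorff measure is a standard principle; Semmes \cite[\S4.5]{Sem} applies it to polynomial maps of $\mathbf Z_p$, with a density argument like that of Remark~6. The statements of \S5 are due to Krasner, Amano and Dalawat. Only the shortened proof is claimed as new.

\renewcommand{\refname}{\normalsize\sc Bibliography}
\end{document}
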